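# A short proof of the Dupré–Kohlhaase equivalence for Gorenstein projective Hecke modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dupré and Kohlhaase proved that, when the Hecke algebra $H$ is Gorenstein, taking $I$-invariants is an equivalence from $I$-Gorenstein projective representations to Gorenstein projective $H$-modules. We prove this from the definitions in about a page, over any commutative ring and for any compact open subgroup $I$, with a closed formula for the inverse. We also prove the homotopical part of their result directly. Finally, we answer a question they left open: the derived functor of invariants is an equivalence on their stable homotopy category.

## 1. Statements and previous work

### Setting

Let $k$ be a commutative ring, $G$ a topological group and $I\subseteq G$ a compact open subgroup. Let $\mathrm{Rep}(G)$ be the category of smooth $k$-linear representations of $G$. Put $X=k[G/I]$ and $H=\mathrm{End}_G(X)^{\mathrm{op}}$. There is an adjunction
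$$F:\mathrm{Mod}(H)\rightleftarrows \mathrm{Rep}(G):U,\qquad FM=X\otimes_HM,\qquad UV=V^I=\mathrm{Hom}_G(X,V).$$
We write $\langle Z\rangle$ for the subrepresentation generated by a subset $Z$. Complexes are indexed by $\mathbb Z$, and $B_jC=\mathrm{im}(d_{j+1}:C_{j+1}\to C_j)$.

An exact complex $Y$ of projective $H$-modules is *totally acyclic* if $\mathrm{Hom}_H(Y,P)$ is exact for every projective $P$. Equivalently, for all $j$, every map from $B_jY$ to a projective module extends to $Y_j$. The modules isomorphic to $B_0Y$ for such a $Y$ are the *Gorenstein projective* modules. They form a full subcategory $\mathrm{GProj}(H)$.

A representation is *$I$-projective* if it is a direct summand of a direct sum of copies of $X$. A complex $A$ of representations is *$I$-exact* if $UA$ is exact. Let $\mathcal C(G)$ be the full subcategory of representations isomorphic to $B_0A$ for some $I$-exact complex $A$ of $I$-projectives.

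**We assume throughout that $H$ is Gorenstein**, that is, noetherian and of finite self-injective dimension $n$ on both sides. This holds for the pro-$p$ Iwahori–Hecke algebras of split reductive groups over a non-archimedean local field, with $k$ a field [OS14].

### The main theorem

For an $H$-module $M$ define
$$TM=FM\Big/\bigcap_{\varphi\in \mathrm{Hom}_H(M,H)}\ker\big(F\varphi:FM\to X\big).$$
This is functorial in $M$, since $F\varphi\circ Fu=F(\varphi u)$ for any $u:M'\to M$.

**Theorem 1.**

(a) *The functor $U$ restricts to an equivalence $\mathcal C(G)\to\mathrm{GProj}(H)$.*

(b) *The functor $T$ restricts to a quasi-inverse. For every exact complex $Y$ of projective modules there is an isomorphism $T(B_0Y)\cong B_0FY$, natural in $Y$.*

The inverse used in [DK] is $\mathbb FM=B_0FY^M$, where $Y^M$ is a functorially chosen exact complex of projectives with $B_0Y^M=M$. By (b), $\mathbb F\cong T$ on $\mathrm{GProj}(H)$ for any such choice. So Theorem 1 contains the main theorem [DK, Theorem 5.4] in full.

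### The homotopical statements

These refer to Hovey's model structure on $\mathrm{Mod}(H)$ [Ho02, Theorem 8.6]. It has functorial factorizations and the following classes of maps.

- The fibrations are the surjections. A fibration is trivial exactly when its kernel has finite projective dimension.
- The cofibrations are the injections with Gorenstein projective cokernel. A cofibration is trivial exactly when its cokernel is projective.

Let $Q:\mathrm{Mod}(H)\to\mathrm{GProj}(H)$ be cofibrant replacement, with its natural weak equivalence $q:Q\to\mathrm{id}$.

Call a map $f$ in $\mathrm{Rep}(G)$ a *weak equivalence* or a *fibration* if $Uf$ is one. Call it a *cofibration* if it has the left lifting property against all trivial fibrations. For these categories and their full subcategories, $\mathrm{Ho}$ denotes localization at the weak equivalences.

**Theorem 2.**

(a) *These classes form a model structure on $\mathrm{Rep}(G)$, with functorial factorizations.*

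(b) *The composite*
$$\mathrm{Ho}(\mathcal C(G))\longrightarrow\mathrm{Ho}(\mathrm{Rep}(G))\xrightarrow{\,RU\,}\mathrm{Ho}(\mathrm{Mod}(H))$$
*is an equivalence with quasi-inverse $\mathrm{Ho}(T)\mathrm{Ho}(Q)$. In particular, $RU$ has a right inverse up to isomorphism, and $LF$ is faithful.*

This contains [DK, Proposition 4.10, Theorems 4.22 and 5.11].

Write $[-,-]$ for morphisms in a homotopy category and $\Omega$ for the loop functor. On $\mathrm{Ho}(\mathrm{Mod}(H))$ the functor $\Omega$ is an autoequivalence [Ho02, Theorem 9.3]. The *stable homotopy category* $\underline{\mathrm{Ho}}(\mathrm{Rep}(G))$ of [DK, end of §4] has the same objects as $\mathrm{Rep}(G)$, and morphism sets $\varinjlim_r[\Omega^rV,\Omega^rW]$. Since $RU$ commutes with $\Omega$, it induces a functor $\underline{RU}$, given on morphisms by
$$\varinjlim_r\,[\Omega^rV,\Omega^rW]\longrightarrow\varinjlim_r\,[\Omega^rRUV,\Omega^rRUW]\cong[RUV,RUW].\tag{1}$$
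Dupré and Kohlhaase write that they do not know whether this construction improves the properties of $RU$.

**Theorem 3.** *The functor $\underline{RU}:\underline{\mathrm{Ho}}(\mathrm{Rep}(G))\to\mathrm{Ho}(\mathrm{Mod}(H))$ is an equivalence.*

### Previous work

Cabanes proved the finite-dimensional, self-injective case of Theorem 1(a) [Ca, Theorem 2]; see also [CE, Theorem 1.25]. Kohlhaase extended Cabanes' theorem to parahoric subgroups and stabilizers of facets [Ko]. Ollivier and Schneider embedded a torsion-free class of Hecke modules into $\mathrm{Rep}(G)$, under a splitting hypothesis [OS18].

Theorems 1 and 2, with $\mathbb F$ in place of $T$, are due to Dupré and Kohlhaase when $k$ is a field of characteristic $p$ and $I$ is pro-$p$. Theirs is the only earlier proof I know. It obtains fullness of $U$ indirectly, in three steps:

1. It constructs $\mathbb F$ from Gillespie's functorial complete resolutions [Gi], which rest on Hovey's model structure.
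2. It compares an arbitrary complete resolution with the functorial one, using [Gi, Theorem 4.1].
3. It shows that the resulting map of representations is invertible, using the existence of nonzero fixed vectors for pro-$p$ groups in characteristic $p$.

It also invokes a transferred model structure on complexes [DK, Corollary 4.8], although that use is easily avoided.

### What is new

Our proof of Theorem 1 removes all three steps. Fullness follows by extending one module homomorphism and restricting the corresponding map of representations. There are no model categories, no functorial resolutions, no comparison of resolutions and no fixed-vector theorem. This is also why the hypotheses on $k$ and $I$ can be weakened. Theorem 2(a) is proved by writing down the two factorizations, without a transfer theorem, a path object argument or transfinite induction. To my knowledge, the formula $T$ for the inverse and Theorem 3 are also new.

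Several ideas are borrowed. The extension step is modelled on Cabanes' argument, with total acyclicity in place of self-injectivity. The elementary facts (P), (E) and (2) below also occur in [DK], and we prove them here. The functor $T$ resembles the functor $\mathfrak t$ of [OS18] and [Ko], which uses functionals on $X$ where we use functionals on $M$. The second factorization in §3 is a countable variant of Quillen's small object argument.

## 2. Proof of Theorem 1

We need two standard facts.

**(P)** *If $P$ is projective, the unit $P\to UFP$ is bijective. If $A$ is $I$-projective, then $UA$ is projective, $A=\langle UA\rangle$, and $U:\mathrm{Hom}_G(A,W)\to\mathrm{Hom}_H(UA,UW)$ is bijective for every $W$.*

These assertions are clear for $P=H$ and $A=X$. They pass to direct sums and summands because $F$ and $U$ commute with direct sums.

**(E)** *Every exact complex $Y$ of projective $H$-modules is totally acyclic.*

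Since $H$ is noetherian, direct sums of injective modules are injective. So every projective $P$ has injective dimension at most $n$. Dimension shifting along the sequences $0\to B_jY\to Y_j\to B_{j-1}Y\to0$ gives
$$\mathrm{Ext}^1_H(B_{j-1}Y,P)\cong\mathrm{Ext}^{n+1}_H(B_{j-1-n}Y,P)=0.$$
Hence every map $B_jY\to P$ extends to $Y_j$.

**Proof of (a).** Let $A$ be an $I$-exact complex of $I$-projectives, and let $V=B_0A$. Then
$$d_1(UA_1)\subseteq UV\subseteq\ker(d_0|_{UA_0})=d_1(UA_1).$$
Since $A_1=\langle UA_1\rangle$, it follows that
$$UV=B_0UA\qquad\text{and}\qquad V=\langle UV\rangle.\tag{2}$$
By (P), (E) and the first equality, $UV$ is Gorenstein projective.

*Faithful.* By the second equality, a map out of $V$ is determined by its restriction to $UV$.

*Full.* Let $V'=B_0A'$ be another such object, and let $f:UV\to UV'$ be $H$-linear. By (E), the composite $UV\to UV'\subseteq UA'_0$ extends to a map $UA_0\to UA'_0$. By (P), this extension is $Ug$ for some $G$-map $g:A_0\to A'_0$. Then
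$$g(V)=g\langle UV\rangle=\langle f(UV)\rangle\subseteq V'.$$
So $g$ restricts to a map $V\to V'$ inducing $f$.

*Essentially surjective.* Let $Y$ be an exact complex of projectives. By (P), $UFY\cong Y$, so $FY$ is an $I$-exact complex of $I$-projectives. Thus $B_0FY\in\mathcal C(G)$, and by (2) the unit induces an isomorphism
$$B_0Y\xrightarrow{\ \sim\ }U(B_0FY).\tag{3}$$
This proves (a). ∎

**Proof of (b).** Let $M=B_0Y$, with inclusion $\iota:M\to Y_0$. Since $F$ preserves surjections, the image of $F\iota$ is $B_0FY$. We claim that $\ker F\iota=\bigcap_\varphi\ker F\varphi$.

By (E), every $\varphi:M\to H$ factors through $\iota$, which gives the inclusion $\subseteq$. Conversely, write $Y_0$ as a summand of a free module $H^{(\Lambda)}$. Then $FY_0$ embeds in $X^{(\Lambda)}$, and each coordinate of $F\iota$ has the form $F\varphi$. This gives the inclusion $\supseteq$.

So $F\iota$ induces an isomorphism $TM\cong B_0FY$, natural in $Y$. In particular $TM\in\mathcal C(G)$. Under this isomorphism the natural map $M\to UFM\to UTM$ becomes (3). Hence $UT\cong\mathrm{id}$ on $\mathrm{GProj}(H)$, and by (a), $T$ is a quasi-inverse. ∎

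**Remark.** The Gorenstein hypothesis was used only in (E). The same proof therefore works for arbitrary $H$ if one requires $UA$ to be totally acyclic in the definition of $\mathcal C(G)$, and $Y$ to be totally acyclic in (b).

## 3. Proof of Theorem 2

Besides Hovey's model structure, which is part of the statement, we use one textbook fact. Over $H$, a module has finite projective dimension if and only if it has flat dimension at most $n$ [EJ, Theorem 9.1.10]. Since Tor commutes with direct limits, such modules are closed under direct limits.

**Proof of (a).** The category $\mathrm{Rep}(G)$ is bicomplete: colimits are those of $k[G]$-modules, and limits are the smooth vectors in the limits of $k[G]$-modules. The two-out-of-three and retract axioms are immediate. Cofibrations lift against trivial fibrations by definition. It remains to give the two factorizations of a map $f:V\to W$ and to check the other lifting axiom.

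*Trivial cofibration followed by fibration.* Let $\pi_W:X^{(UW)}\to W$ be the tautological map, with one copy of $X$ for each element of $UW=\mathrm{Hom}_G(X,W)$. Then $U\pi_W$ is the tautological surjection $H^{(UW)}\to UW$. Factor $f$ functorially as
$$V\xrightarrow{\ j\ }V\oplus X^{(UW)}\xrightarrow{(f,\pi_W)}W.$$
The second map is a fibration. The inclusion $j$ is a weak equivalence, because $Uj$ is injective with free cokernel. It lifts against every fibration because $\mathrm{Hom}_G(X,-)=U$. In particular, it is a cofibration.

*Lifting.* If $f$ is a trivial cofibration, then $(f,\pi_W)$ is a trivial fibration by two-out-of-three. Lifting $f$ against it exhibits $f$ as a retract of $j$. So $f$ lifts against every fibration.

*Cofibration followed by trivial fibration.* Put $V_0=V$ and $f_0=f$. Given $f_r:V_r\to W$, factor $Uf_r$ functorially in $\mathrm{Mod}(H)$ as
$$UV_r\xrightarrow{\ c_r\ }N_r\xrightarrow{\ t_r\ }UW,$$
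with $c_r$ a cofibration and $t_r$ a trivial fibration. Let $V_{r+1}$ be the pushout of $Fc_r:FUV_r\to FN_r$ along the counit $FUV_r\to V_r$. The map $f_r$ and the adjoint of $t_r$ agree on $FUV_r$, so they induce $f_{r+1}:V_{r+1}\to W$. We obtain a functorial factorization
$$V\longrightarrow V_\infty=\varinjlim_r V_r\xrightarrow{\ f_\infty\ }W.$$
By adjunction each $Fc_r$ is a cofibration. Left lifting properties are preserved by pushouts and countable composites, so $V\to V_\infty$ is a cofibration.

The functor $U$ commutes with direct limits, because a smooth vector has a finite $I$-orbit. The adjoints of the maps $FN_r\to V_{r+1}$ refine the sequence $(UV_r)$ to a sequence
$$UV_0\to N_0\to UV_1\to N_1\to\cdots$$
of modules over $UW$. Hence $Uf_\infty=\varinjlim t_r$. This map is surjective, and its kernel $\varinjlim\ker t_r$ has finite projective dimension. So $f_\infty$ is a trivial fibration. ∎

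**Proof of (b).** The inverse equivalences $U$ and $T$ of Theorem 1 both preserve weak equivalences: $U$ by definition, and $T$ because $UT\cong\mathrm{id}$. So they induce inverse equivalences between $\mathrm{Ho}(\mathcal C(G))$ and $\mathrm{Ho}(\mathrm{GProj}(H))$.

The natural weak equivalence $q$ shows that the inclusion and $Q$ induce inverse equivalences between $\mathrm{Ho}(\mathrm{GProj}(H))$ and $\mathrm{Ho}(\mathrm{Mod}(H))$. Also $RU\cong\mathrm{Ho}(U)$, since $U$ preserves all weak equivalences. Composing gives the asserted equivalence and the right inverse of $RU$.

Finally, $U$ is right Quillen by construction, so $LF$ is left adjoint to $RU$. By the triangle identity, the unit of this adjunction is a split monomorphism at every object $RUV$. Every object of $\mathrm{Ho}(\mathrm{Mod}(H))$ is isomorphic to one of these, so $LF$ is faithful. ∎

**Remark.** In [DK], $\mathrm{Ho}(\mathcal C(G))$ arises from the Frobenius structure of $\mathrm{GProj}(H)$, transported along Theorem 1. This gives the same weak equivalences as ours. Indeed, a map of Gorenstein projective modules is a weak equivalence exactly when it is invertible modulo maps factoring through projectives [Ho02, §9].

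## 4. Proof of Theorem 3

Write $R=\mathrm{Ho}(U)\cong RU$. We construct a functor $S:\mathrm{Ho}(\mathrm{Mod}(H))\to\mathrm{Ho}(\mathrm{Rep}(G))$ with
$$RS\cong\Omega\qquad\text{and}\qquad SR\cong\Omega.\tag{4}$$

*The loop functors.* In a pointed model category whose objects are all fibrant, take any functorial path object $V\to V'\to V\times V$. The kernel of $V'\to V\times V$, as a functor of $V$, preserves weak equivalences and induces $\Omega$ [Qu, §I.2].

As in [DK, Lemma 4.23], use
$$V\to V\oplus X^{(UV)}\to V\times V,\qquad v\mapsto(v,0),\qquad(v,a)\mapsto(v,v+\pi_Va).$$
Applying $U$ shows that the first map is a weak equivalence and the second a fibration. So on representations $\Omega$ is induced by $V\mapsto\ker\pi_V$. In the same way, on modules it is induced by
$$\sigma M=\ker(H^{(M)}\to M).$$

*Construction of $S$.* View $\sigma M$ as a subset of $H^{(M)}=U(X^{(M)})$, and define a functor $E:\mathrm{Mod}(H)\to\mathrm{Rep}(G)$ by
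$$EM=\langle\sigma M\rangle\subseteq X^{(M)}.$$
If $M=UV$, then $\sigma M=U\ker\pi_V$. So $\sigma M\subseteq EM\subseteq\ker\pi_V$, and taking invariants gives $UEM=\sigma M$.

By Theorem 1, every Gorenstein projective module is isomorphic to some $UV$. Hence $UEQ=\sigma Q$. So $EQ$ preserves weak equivalences and induces a functor $S$ with $RS\cong\Omega$.

The natural map
$$EQUV\xrightarrow{E(q_{UV})}EUV\subseteq\ker\pi_V$$
becomes the weak equivalence $\sigma(q_{UV})$ after applying $U$. It is therefore a weak equivalence, and $SR\cong\Omega$. This proves (4).

*Conclusion.* The functor $\underline{RU}$ is essentially surjective by Theorem 2(b). It remains to show that (1) is bijective. Recall that the transition maps in its second colimit are bijections.

Suppose $f,g\in[\Omega^rV,\Omega^rW]$ have the same image under (1). Then $Rf=Rg$. Since $SR\cong\Omega$, we get $\Omega f=\Omega g$. So (1) is injective.

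Since $RS\cong\Omega$ is full, $R$ is surjective on morphisms between objects in the essential image of $S$. These objects include $\Omega V\cong SRV$ and $\Omega W\cong SRW$. So (1) is already surjective on the term $r=1$. ∎
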